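\documentclass[twocolumn,pre,a4paper]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exactly pivotal signed rank statistics for the autoregressive
hypothesis from $p+2$ realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A test of linear autoregression with unknown non-Gaussian innovations
calls for a statistic whose null distribution depends on none of the
unknowns. Luo \emph{et al.} proposed to approach such a statistic by
summing many realizations. We show that $p+2$ realizations give one
exactly, at every record length, when the order is at most $p$. The
coefficients and the innovation law are arbitrary and may vary in
time. With $p+3$ realizations the test is consistent against every
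weakly mixing process that is not such an autoregression. A variant
attains the Gaussian local power envelope. In contrast, a pivotal
statistic has no power against processes with densities if there are
only $p+1$ realizations and the coefficients may vary, or if the order
is unbounded.
\end{abstract}

\maketitle

The method of surrogate data \cite{theiler92} compares the observed
value of a statistic with its distribution under a linear null
hypothesis. The comparison is most reliable when the statistic is
\emph{pivotal}, that is, when this distribution is the same for every
process in the hypothesis \cite{theiler96}. If the hypothesis is
extended to non-Gaussian autoregressions, two obstacles stand in the
way: $(1)$ the coefficients are unknown; $(2)$ the law of the
innovations is unknown.

Each obstacle can be removed separately. For $(1)$, there are exact
procedures when the innovation law is known up to scale
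\cite{kiviet,torres}. For $(2)$, sign and signed rank statistics are
exact when the coefficients are specified \cite{campbell}. When both
are present, one can maximize a $p$-value over the coefficients
\cite{dufour06,picchetti}, which bounds the level but does not give a
pivotal statistic. One can also bootstrap a fitted model \cite{berg},
which is justified for long records. Luo \emph{et al.}
\cite{luo07,luo05} applied the Wilcoxon statistic to least squares
prediction errors. In Ref.~\cite{luo07} they treated asymmetric
innovations by summing independent realizations and invoking the
central limit theorem. Pivotality is then sought only as the number of
realizations tends to infinity, and power is assessed by simulation.

In regression with a fixed design, Lei and Bickel \cite{lei} removed
both obstacles (see also Ref.~\cite{wen}). They use linear statistics
whose weights are cyclic shifts of one another and whose nuisance
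parts coincide. Their test needs about $1/\alpha$ observations per
nuisance regressor at level $\alpha$, and it does not allow lagged
responses as regressors. We borrow their idea and combine it with the
sequential sign argument of Campbell and Dufour \cite{campbell}. Two
observations make the combination work. Across realizations at one
instant, the lags do form a fixed design. Moreover, a fair sign
requires only two statistics with equal marginal laws, which is much
less than joint invariance under a group.

This work obtains from $p+2$ realizations a statistic that has exactly
the Wilcoxon null distribution (Theorem~\ref{exact}). We then show
that the underlying identity characterizes autoregressions, with no
moment assumption, which yields consistency against all weakly mixing
alternatives (Theorem~\ref{consistent}). We also prove local
optimality (Theorem~\ref{optimal}) and matching impossibility results
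(Theorem~\ref{lower}). We know of no earlier test of this hypothesis
that is both exactly pivotal and consistent in this generality.

Let $x_t^k$, $1-p\le t\le n$, be the $k$-th of $K$ realizations, and
let $p\ge1$. Write $y_t=(x_t^1,\dots,x_t^K)^{\top}$. Let $Z_t$ be the
$K\times p$ matrix whose rows are the lag vectors
$z_t^k=(x_{t-1}^k,\dots,x_{t-p}^k)$. We denote by $\F_t$ the history of
all the realizations up to time $t$, and call a quantity indexed by $t$
\emph{predictable} if it is determined by $\F_{t-1}$. The \emph{null
hypothesis} $H_p$ states that
\begin{equation}
y_t=Z_ta_t+\epsilon_t,\qquad t=1,\dots,n, \label{null}
\end{equation}
where $a_t\in\R^p$ is predictable and, given $\F_{t-1}$, the $K$
components of $\epsilon_t$ are exchangeable. An intercept is absorbed
in $\epsilon_t$.

Thus $H_p$ contains independent realizations of any autoregression of
order at most $p$ whose innovations are independent of the past, with
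any innovation law and any initial values. It also allows unit and
explosive roots, coefficients and innovation laws that change with
time, and shocks common to all the realizations.

To construct the statistic, let $\Pi_t$ be the orthogonal projection of
$\R^K$ onto the span of $\one=(1,\dots,1)^{\top}$ and the columns of
$Z_t$. Call $v\in\R^K$ \emph{admissible} at time $t$ if $\Pi_tv=0$,
that is,
\begin{equation}
\sum\nolimits_kv_k=0,\qquad\sum\nolimits_kv_kz_t^k=0. \label{adm}
\end{equation}
A nonzero admissible vector exists whenever $K\ge p+2$. Put
$c_k=v_1+\dots+v_k$, so that $c_0=c_K=0$. For real $s$, form the two
superpositions
\begin{equation}
A_t=\sum_{k=1}^K(s+c_k)x_t^k,\quad
A_t'=\sum_{k=1}^K(s+c_{k-1})x_t^k. \label{super}
\end{equation}
Here $v$ and $s$ may be chosen in any predictable way. A \emph{contrast}
is a variable $g(A_t)-g(A_t')$, where the bounded function $g$ is also
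chosen predictably.

Suppose $|d_t|\le1$ and $d_t$ is a contrast, or a convex combination of
contrasts with predictable weights. Draw independent variables $U_t$,
uniform on $(-1,1)$ and independent of the data, and set
\begin{equation}
I_t=\mathrm{sign}(d_t-U_t),\quad W_n=\sum_{t=1}^n(n+1-t)I_t.
\label{wilcoxon}
\end{equation}

\begin{theorem}\label{exact}
Under $H_p$, every contrast has mean zero given $\F_{t-1}$, and
$I_1,\dots,I_n$ are independent fair signs. Hence $W_n$ has exactly the
Wilcoxon signed rank null distribution for every $n$.
\end{theorem}

\begin{proof}
Let $u$ and $u'$ be the weight vectors in Eq.~(\ref{super}). Since
$u-u'=v$ is admissible, $u^{\top}Z_ta_t=u'^{\top}Z_ta_t$. Since
$c_0=c_K$, the vector $u'$ is a cyclic shift of $u$, so
$u^{\top}\epsilon_t$ and $u'^{\top}\epsilon_t$ have the same law given
$\F_{t-1}$. Therefore $A_t$ and $A_t'$ have the same conditional law,
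and $\E(d_t|\F_{t-1})=0$. Given $\F_{t-1}$ and $U_1,\dots,U_{t-1}$, the
probability that $I_t=1$ is $[1+\E(d_t|\F_{t-1})]/2=1/2$.
\end{proof}

For instance, take $p=1$ and $K=3$, and write $z_k=x_{t-1}^k$ and
$x_k=x_t^k$. One may use
\begin{align*}
A_t&=z_3x_1+z_1x_2+z_2x_3,\\
A_t'&=z_2x_1+z_3x_2+z_1x_3.
\end{align*}
Both have the lag part $a_t(z_1z_2+z_2z_3+z_3z_1)$, so no coefficient
has to be estimated.

If $K\ge2p+2$, the auxiliary variables $U_t$ can be avoided. Choose a
predictable $w\ne0$ with $\sum_{j=1}^{p+1}w_j(z_t^{2j}-z_t^{2j-1})=0$.
Then $\sum_jw_j(x_t^{2j}-x_t^{2j-1})$ involves only differences of
innovations and is conditionally symmetric. Its signs are independent
and fair, provided that it does not vanish with positive probability.

Next we ask which processes escape detection. Let $Q$ be a stationary
law. For a past $\omega=(x_0,x_{-1},\dots)$, put
$z(\omega)=(x_0,\dots,x_{1-p})$, and let $\varphi_\omega$ be the
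conditional characteristic function of $x_1$. We say that $Q$ is
\emph{AR$(p)$} if, for some $a\in\R^p$, the variable
$x_1-a\cdot z(\omega)$ is independent of $\omega$. For $K$ independent
realizations of $Q$, the superpositions in Eq.~(\ref{super}) always
have equal conditional laws if and only if
\begin{equation}
\prod_{k=1}^K\varphi_{\omega_k}(s+c_k)
=\prod_{k=1}^K\varphi_{\omega_k}(s+c_{k-1}) \label{identity}
\end{equation}
for almost every $(\omega_1,\dots,\omega_K)$, all $s$ and all
admissible $v$. We impose the following condition.

\smallskip\noindent
(C) Either $K\ge p+3$, or $K=p+2$ and no nontrivial linear combination
of $p$ consecutive values has an atom.
\smallskip

\noindent
Some condition is needed at $K=p+2$, since every stationary two-state
Markov chain satisfies Eq.~(\ref{identity}) with $p=1$ and $K=3$.

\begin{proposition}
Under \textup{(C)}, a stationary law satisfies Eq.~(\ref{identity}) if
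and only if it is AR$(p)$.
\end{proposition}

The first step of the proof uses the finite difference method familiar
from characterizations by linear statistics \cite{klr}. The other two
steps deal with the zeros of the characteristic functions.

\begin{proof}
Sufficiency was shown in Theorem~\ref{exact}. For necessity, write
$z_k=z(\omega_k)$, and let $V$ be the affine hull of the support of
$z$. The pasts are independent and identically distributed, so
Eq.~(\ref{identity}) holds almost surely for every ordering of them. By
Fubini's theorem, we may fix one or two typical pasts and choose the
others, which we call \emph{helpers}, from any event of positive
probability. If the lag vectors of the helpers span $V$ affinely, then
any values of $v$ on the fixed pasts extend to an admissible vector.

\emph{Step 1: agreement near the origin.} Fix $\omega_1,\omega_2$.
There are helpers and an admissible $v$ with $v_1v_2\ne0$. If
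$K\ge p+3$, take helpers that span $V$. If $K=p+2$, any $p+1$ lag
vectors are almost surely affinely independent, so a nonzero admissible
vector has no zero entry.

Apply Eq.~(\ref{identity}) to $\lambda v$, with $\lambda$ and $s$
small, and take logarithms. Do the same after interchanging the first
two realizations, which leaves $c_2,\dots,c_K$ unchanged. On
subtraction the helpers drop out, and
$\psi=\log(\varphi_{\omega_1}/\varphi_{\omega_2})$ satisfies
\[
\psi(s+\lambda v_1)+\psi(s+\lambda v_2)
=\psi(s)+\psi(s+\lambda v_1+\lambda v_2).
\]
Convolve with a smooth kernel, divide by $\lambda^2$ and let
$\lambda\to0$. This shows that $\psi$ is affine near $0$. As
$\psi(0)=0$ and $\psi(-s)=\overline{\psi(s)}$, its slope is imaginary.

Taking one typical past as a reference, with characteristic function
$\varphi_*$, we get $\varphi_\omega(s)=e^{im(\omega)s}\varphi_*(s)$
near $0$, with $m(\omega)$ real. Substitute this in
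Eq.~(\ref{identity}) for $\lambda v$, with $s=0$ and $\lambda$ small.
The factors $\varphi_*$ cancel, leaving $\sum_kv_km(\omega_k)=0$. Now
fix $K-1$ helpers that span $V$, take $v_1=1$, and use barycentric
coordinates. It follows that $m(\omega)=m_0+a\cdot z(\omega)$ almost
surely, for some constants $m_0$ and $a$.

Let $\chi_\omega$ be the conditional characteristic function of
$x_1-a\cdot z(\omega)$, and put $f(s)=e^{im_0s}\varphi_*(s)$. By
Eq.~(\ref{adm}), the functions $\chi_\omega$ also satisfy
Eq.~(\ref{identity}). Each equals $f$ on a neighborhood of $0$ that may
depend on $\omega$. It remains to prove that almost all the
$\chi_\omega$ coincide on the whole line.

\emph{Step 2: a common neighborhood.} Let $J=(-\delta,\delta)$ and
$G=\{\omega:\chi_\omega=f\text{ on }J\}$. The probability of $G$ tends
to one as $\delta\to0$. We can therefore fix $\delta$ such that $f$ has
no zero on $J$ and, with positive probability, $K-1$ helpers all lie in
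$G$ and span $V$. Given a typical $\omega_1$, take such helpers and an
admissible $v$ with $v_1=1$. For $s\in J$ and small $\lambda$, the
helper factors in Eq.~(\ref{identity}) telescope, and
\[
\chi_{\omega_1}(s+\lambda)f(s)=\chi_{\omega_1}(s)f(s+\lambda).
\]
Thus $\chi_{\omega_1}/f$ is locally constant on $J$, and so equals $1$
there. Hence $G$ has probability one.

\emph{Step 3: all frequencies.} Suppose that the conditional law of
$x_1$ has bounded support for a set of pasts of positive probability.
One such $\chi_\omega$ agrees on $J$ with almost all the others. They
then have the same moments, and these determine a law of bounded
support. The proof is complete in this case.

Otherwise almost every conditional law has unbounded support. Fix $R$
such that $|x_0|,\dots,|x_{1-p}|\le R$ with positive probability. By
stationarity, for each $j\le p$ the support of $z$ contains points
$\zeta_j$ whose $j$-th coordinate is arbitrarily large in modulus and
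whose coordinates of index above $j$ are bounded by $R$.

Fix $\omega_1,\omega_2$, and choose $\zeta_p,\zeta_{p-1},\dots,\zeta_1$
in this order. Consider row $j$ of the matrix with columns
$\zeta_1-z_2,\dots,\zeta_p-z_2$. The entries to the right of the
diagonal are fixed before $\zeta_j$ is chosen, and those to the left
are bounded by $R+|z_2|$. The matrix can therefore be made diagonally
dominant by rows, with as large a margin as we like. Its inverse is
then as small as we like, and this persists in a neighborhood of the
$\zeta_j$.

Consequently, for any $\eta>0$, with positive probability the equation
\[
\sum\nolimits_{k=3}^{p+2}v_k(z_k-z_2)=z_2-z_1
\]
has a solution with $\sum_{k\ge3}|v_k|<\eta$. Put $v_1=1$,
$v_2=-1-\sum_{k\ge3}v_k$, and $v_k=0$ for $k>p+2$. This vector is
admissible, $c_1=1$, and $|c_k|<\eta$ for $k\ge2$.

Given $\lambda\in\R$, take $\eta$ with $|\lambda|\eta<\delta$, and
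apply Eq.~(\ref{identity}) to $\lambda v$ with $s=0$. By Step 2,
\[
\chi_{\omega_1}(\lambda)\prod_{k=2}^{K-1}f(\lambda c_k)
=\chi_{\omega_2}(\lambda)\prod_{k=2}^{K-1}f(\lambda c_k),
\]
and the product is nonzero. Hence $\chi_{\omega_1}=\chi_{\omega_2}$ for
almost every pair.
\end{proof}

To turn the Proposition into a test, we mix a countable family of
contrasts, in the manner of testing by betting \cite{shekhar}. A member
of the family is specified by a rational vector $w\in\R^K$, rational
numbers $s$ and $\gamma$ with $|\gamma|\le1/4$, a function
$g\in\{\cos,\sin\}$, an integer $q\ge p$, and a box $B\subset\R^{Kq}$
with rational corners. With $v=w-\Pi_tw$ in Eq.~(\ref{super}), the
$j$-th member is
\[
d_t^j=\gamma\,1_B(y_{t-1},\dots,y_{t-q})\,[g(A_t)-g(A_t')].
\]
We set $d_t^j=0$ for $t<\max(j,q)$, so only finitely many members are
active at any time. Define $M_0=1$ and
\begin{equation}
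M_t=\sum_{j\ge1}2^{-j}\prod_{r\le t}(1+d_r^j),\quad
d_t=\frac{M_t}{M_{t-1}}-1. \label{mixture}
\end{equation}
Then $d_t$ is a convex combination of the $d_t^j$ with predictable
weights, so Theorem~\ref{exact} applies to it.

\begin{theorem}\label{consistent}
Let the data be $K$ independent realizations of a weakly mixing
stationary law that is not AR$(p)$, and assume \textup{(C)}. For the
choice (\ref{mixture}), almost surely $\liminf_nW_n/n^2>0$, and the
exact one-sided $p$-value tends to zero exponentially fast.
\end{theorem}

\begin{proof}
Suppose that every member of the family had mean zero under the
stationary law. The boxes generate the past, so
$e^{iA_t}-e^{iA_t'}$ would have conditional mean zero for all rational
$w$ and $s$. By continuity Eq.~(\ref{identity}) would hold, which
contradicts the Proposition. Hence some member has nonzero mean.

Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, a small $\gamma$ of the
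right sign gives an index $j$ with $\kappa=\E\log(1+d_t^j)>0$ for large
$t$. Weak mixing makes the joint law of the $K$ realizations ergodic.
Therefore, almost surely,
\[
\sum_{r\le t}d_r\ge\log M_t\ge\log2^{-j}+\sum_{r\le t}\log(1+d_r^j)
=\kappa t+o(t).
\]
Summing over $t\le n$ gives
$\sum_t(n+1-t)d_t\ge\kappa n^2/2+o(n^2)$.

Given the data, the $I_t$ are independent with means $d_t$. By
Hoeffding's inequality and the Borel--Cantelli lemma, $W_n$ differs
from the last sum by $o(n^2)$. Under $H_p$, Hoeffding's inequality also
gives $\Pr(W_n\ge cn^2)\le e^{-c^2n/2}$ for $c>0$, which bounds the
$p$-value.
\end{proof}

Drawing a random sign at every step discards information. We now show
that this loss can be removed without giving up exactness. Let $P_0$ be
the law of $K$ independent realizations of a stationary Gaussian
autoregression, with coefficient vector $a\in\R^p$ and innovations
$N(0,\sigma^2)$. Let $P_n$ have the same initial law, with
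\begin{equation}
y_t=Z_ta+n^{-1/2}h_t+\epsilon_t. \label{local}
\end{equation}
Here $h_t$ has components $h(z_t^k)$ for a bounded Borel function $h$.
Put $v_t=h_t-\Pi_th_t$, and assume that $\tau^2=\E_0|v_t|^2>0$.

Use $v_t$ and $s=0$ in Eq.~(\ref{super}). Let $g$ clip its argument to
$[-L,L]$, where $L=n^{1/8}$, and put $d_t=g(A_t)-g(A_t')$. Set
\[
m=\lfloor n^{1/2}\rfloor,\quad
\rho^2=m^{-1}\sum\nolimits_{t\le m}d_t^2,\quad b=\rho\,(n/m)^{1/2}.
\]
Divide the times after $m$ into successive blocks. A block ends as soon
as the sum of its $d_t$ reaches $b$ in modulus, or when the data run
out. Let $D_1,D_2,\dots$ be the block sums, continued by zeros. Since
$|D_i|\le b+2L$, we can draw one sign per block and define
\begin{equation}
S_n=\frac1{\sqrt m}\sum_{i=1}^m
\mathrm{sign}\Bigl(\frac{D_i}{b+2L}-U_i\Bigr). \label{block}
\end{equation}
This is a sign statistic with constant scores. It depends on $h$, but
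not on $a$ or $\sigma$.

\begin{theorem}\label{optimal}
Under $H_p$, the $m$ signs in Eq.~(\ref{block}) are independent and
fair for every $n$. Under $P_n$, the statistic $S_n$ converges in law
to $N(\tau/\sigma,1)$. No sequence of level $\alpha$ tests of $H_p$ has
greater limiting power against $P_n$ than the test that rejects for
large $S_n$.
\end{theorem}

\begin{proof}
Under $H_p$ the $d_t$ are bounded martingale differences, and $b$ is
determined by $\F_m$. By optional stopping, each $D_i$ has mean zero
given the history before its block. The first claim follows as in
Theorem~\ref{exact}.

Now work under $P_0$. The variables
$e_t=A_t-A_t'=v_t^{\top}\epsilon_t$ are stationary ergodic martingale
differences with variance $\sigma^2\tau^2$ and bounded conditional
variance. Also $|d_t|\le|e_t|$. The weights in Eq.~(\ref{super}) are
bounded and $\max_{t\le n}|y_t|=O_P(\sqrt{\log n})$. So, with
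probability tending to one, $d_t=e_t$ for all $t\le n$. Hence
$\rho\to\sigma\tau$ and $L/b\to0$ in probability.

Let $R_t$ be the sum accumulated in the current block before time $t$,
so that $|R_t|\le b$. Then
\[
\sum\nolimits_iD_i^2=\sum\nolimits_{t>m}d_t^2
+2\sum\nolimits_{t>m}R_td_t.
\]
Given $\F_m$, the last term is a martingale with variance $O(nb^2)$, so
it is $o_P(n)$. Thus $\sum_iD_i^2=mb^2[1+o_P(1)]$. Every completed
block has $b\le|D_i|\le b+2L$, so the number of completed blocks is
$m[1+o_P(1)]$.

Doob's maximal inequality, applied to the block sums with index near
$m$, now gives
\[
\sum\nolimits_{i\le m}D_i=\sum\nolimits_{t>m}d_t+o_P(b\sqrt m).
\]
Given the data, $(b+2L)\sqrt m\,S_n$ has mean $\sum_{i\le m}D_i$ and
variance $\sum_{i\le m}[(b+2L)^2-D_i^2]=o_P(mb^2)$. Since
$b\sqrt m=\rho\sqrt n$, we obtain
\[
S_n=(\sigma\tau\sqrt n)^{-1}\sum\nolimits_{t\le n}v_t^{\top}\epsilon_t
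+o_P(1).
\]
On the other hand,
\[
\log\frac{dP_n}{dP_0}
=\frac{\sum_th_t^{\top}\epsilon_t}{\sigma^2\sqrt n}
-\frac{\sum_t|h_t|^2}{2\sigma^2n}.
\]
By the martingale central limit theorem \cite{hall}, these two
quantities are jointly asymptotically normal. Their limiting covariance
is $\tau/\sigma$, because $v_t^{\top}h_t=|v_t|^2$. Le Cam's third lemma
\cite{vaart} gives the second claim.

Finally, let $P_n'$ be defined by Eq.~(\ref{local}) with $\Pi_th_t$ in
place of $h_t$. This drift is a predictable combination of $\one$ and
the columns of $Z_t$, so $P_n'$ belongs to $H_p$. The same expansion
shows that $P_n'$ is contiguous to $P_0$, and hence
$n^{-1}\sum_t|v_t|^2\to\tau^2$ under $P_n'$. The logarithm of
$dP_n/dP_n'$ has the form displayed above, with $v_t$ in place of $h_t$
and with the innovations of $P_n'$. Under $P_n'$ it therefore converges
to $N(-\tau^2/2\sigma^2,\tau^2/\sigma^2)$. The Neyman--Pearson lemma
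bounds the limiting power by $\Phi(\tau/\sigma+\Phi^{-1}(\alpha))$,
where $\Phi$ is the standard normal distribution function. The test
based on $S_n$ attains this value.
\end{proof}

For the much smaller hypothesis of a Gaussian autoregression with
constant coefficients, the classical envelope has $K\tau_0^2$ in place
of $\tau^2$, where $\tau_0^2$ is the mean square error of the best
affine approximation to $h(z)$. By the law of large numbers,
$\tau^2/K\to\tau_0^2$ as $K\to\infty$. The efficiency paid for
exactness over all of $H_p$ thus vanishes for large ensembles.

We turn to the necessity of the two ingredients, namely $p+2$
realizations and a bound on the order. A test is a measurable function
$\phi$ of the data with values in $[0,1]$. If a possibly randomized
statistic is pivotal, every test based on it has the same rejection
probability throughout the null hypothesis.

\begin{theorem}\label{lower}
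\textup{(i)} Let $K\le p+1$. Suppose that $\E\phi=\alpha$ for
independent realizations of every Gaussian autoregression of order $p$
with deterministic time-varying coefficients and intercept, from any
initial values. Then $\phi=\alpha$ Lebesgue almost everywhere.

\textup{(ii)} Let $K\le p+1$. Suppose that a bounded $\F_t$-measurable
variable has mean zero given $\F_{t-1}$, for independent realizations
of every stationary Gaussian autoregression of order $p$ with constant
coefficients and intercept. Then it vanishes almost everywhere.

\textup{(iii)} Let $K$ be arbitrary. Suppose that $\E\phi=\alpha$ for
independent realizations of every stationary causal autoregression, of
every finite order, whose innovations are independent and identically
distributed with a density and finite variance. Then $\E\phi=\alpha$
for independent realizations of every stationary process whose
finite-dimensional laws have densities.
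\end{theorem}

Part (iii) uses the approximation of Poisson sums by linear processes,
which is due to Bickel and B\"uhlmann \cite{bickel}.

\begin{proof}
For $K\le p+1$, the matrix $(\one,Z_t)$ has rank $K$ for almost every
past. As the intercept and coefficients range over an open set, the
conditional mean of $y_t$ then ranges over an open subset of $\R^K$.
The convolution of a bounded function with a Gaussian density is real
analytic, and it vanishes identically only if the function vanishes
almost everywhere. Using a countable dense set of parameters and
continuity, we obtain (ii).

For (i), use induction on $n$; the case $n=0$ is immediate. For fixed
parameters at time $n$, the function $\E(\phi|\F_{n-1})$ is a test on
the shorter record with constant rejection probability. It therefore
equals $\alpha$ almost everywhere. The argument for (ii) now applies to
$\phi-\alpha$.

For (iii), let $\ell$ be the record length. Fix a stationary law $\mu$
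and numbers $\lambda,\sigma>0$. Let $\xi_1,\dots,\xi_N$, with $N=r^2$,
be the concatenation of $r$ independent stretches of length $r$ drawn
from $\mu$. For fixed $\xi$ and $M>\sum_j|\xi_j|$, consider the causal
autoregression
\[
x_t=M^{-1}\sum\nolimits_{j=1}^N\xi_jx_{t-j}+M\eta_t+\sigma\nu_t.
\]
Here the $\eta_t$ are Bernoulli$(\lambda/N)$, the $\nu_t$ are standard
normal, and all are independent.

The impulse response is $(1,\xi_1/M,\dots,\xi_N/M,0,\dots)$, up to an
error whose absolute sum is $O(M^{-2})$. Condition on $\eta$, and
suppose that no $\eta_t$ equals $1$ during the record. The record is
then Gaussian. As $M\to\infty$, its mean tends to
$\sum_j\xi_j\eta_{t-j}$ and its covariance to $\sigma^2$ times the
identity, so its law converges in total variation. Hence, for $K$
independent records of $\sum_j\xi_j\eta_{t-j}+\sigma\nu_t$, we have
$|\E\phi-\alpha|\le K\ell\lambda/N$.

Average over $\xi$ and let $r\to\infty$. The numbers of impulses that
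affect the $K$ records tend to independent Poisson$(\lambda)$
variables. With probability tending to one, each impulse contributes a
window lying inside a single stretch, and different impulses use
different stretches. Given such positions, the windows are independent
with law $\mu$. Identifying laws with their marginals on $\R^\ell$, we
conclude that
\begin{equation}
\int\phi\,d\bigl[\Gamma*\exp_*(\lambda\mu-\lambda\delta_0)
\bigr]^{\otimes K}=\alpha. \label{poisson}
\end{equation}
Here $\Gamma$ is the law of $\sigma\nu$, $\delta_0$ is the unit mass at
the origin, and $\exp_*$ is the convolution exponential.

For a stationary law $Q$, take
$\lambda\mu=\sum_{k\le k_0}\lambda_kQ^{*k}$. The left side of
Eq.~(\ref{poisson}) is an entire function of the $\lambda_k$. It is
constant for positive values, and hence for all real values. Put
$\lambda_k=-(-\theta)^k/k$ with $0<\theta<1$, and let $k_0\to\infty$.
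The exponential converges in total variation to
$(\delta_0+\theta Q)/(1+\theta)$, so
\[
\int\phi\,d[\Gamma*(\delta_0+\theta Q)]^{\otimes K}
=\alpha(1+\theta)^K.
\]
The coefficient of $\theta^K$ gives
$\int\phi\,d(\Gamma*Q)^{\otimes K}=\alpha$. If $Q$ has densities, then
$\Gamma*Q\to Q$ in total variation as $\sigma\to0$.
\end{proof}

Part (iii) shows that no finite number of realizations, summed or not,
gives a statistic that is exactly pivotal for all orders at once and
has power against such alternatives. A bound on the order must be
assumed. Within $H_p$, part (i) shows that the largest possible bound
is $p=K-2$.

Let us see what the theorems say about two examples of
Ref.~\cite{luo07}. The first is an AR$(2)$ process with beta
innovations, for which 20 realizations were summed to obtain an
approximately correct level. By Theorem~\ref{exact}, four realizations
give the exact null distribution, and 20 give it simultaneously for all
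orders up to 18.

The second example is the H\'enon map, whose first coordinate obeys
$x_{t+1}=1-1.4x_t^2+0.3x_{t-1}$. A bounded stationary solution could be
AR$(p)$ only with constant innovations, and its spectrum would then
consist of finitely many lines. Every nonconstant, bounded, weakly
mixing solution is therefore detected by Theorem~\ref{consistent} when
$K\ge p+3$.

If only one long stationary record is available, it can be cut into $K$
pieces separated by gaps of length $\Delta$. The joint law of the
pieces is within $(K-1)\beta(\Delta)$ in total variation of that of
independent pieces, where $\beta$ is the absolute regularity
coefficient \cite{yu}. The same quantity then bounds the error in the
null distribution of $W_n$ or $S_n$.

In summary, superposing realizations with weights adapted to their lags
has two advantages over summing them. The null distribution is exact
with $p+2$ realizations, whatever the coefficients and the innovation
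law. The resulting tests also have proven power: $W_n$ is consistent
against every weakly mixing alternative under (C), and $S_n$ is locally
optimal for Gaussian innovations. Two limitations remain. A rejection
excludes autoregressions of order at most $p$, so it can also be caused
by a higher order or by moving average terms. Moreover, for constant
coefficients we have proved that $p+2$ is minimal only among statistics
built from conditionally centered terms, as in
Theorem~\ref{lower}(ii). Whether some other pivotal statistic can
succeed there with fewer realizations is not settled here.

\end{document}
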